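\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\dd}{\mathfrak{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Nodal length for every eigenvalue]{Nodal length and Gaussian limits of flat toral eigenfunctions for every eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

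\begin{abstract}
We prove an asymptotic law for the nodal length of flat Laplace eigenfunctions on $\T^2$ along every sequence of eigenvalues whose multiplicity tends to infinity. The law was known along a density one sequence. The main step is a central limit theorem for these eigenfunctions which needs no hypothesis on the correlations of lattice points. We also show that, for a density one sequence of eigenvalues, the law holds in all balls of radius larger than $\lambda^{-1/2+\varepsilon}$, answering a question of Sartori.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Nodal length and the Random Wave Model}
On a compact real-analytic surface, the zero set of a Laplace eigenfunction has length comparable to the square root of the eigenvalue \cite{DF}. Berry's Random Wave Model \cite{Be} predicts more for typical eigenfunctions. At the scale of the wavelength they should resemble a Gaussian field, so their nodal length should obey an asymptotic law and be equidistributed.

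On $\T^2=\R^2/\mathbb Z^2$, Bourgain \cite{Bo} and Buckley--Wigman \cite{BW} established the Gaussian behaviour for deterministic eigenfunctions with small Fourier coefficients; see also \cite{In,S20}. Sartori \cite{Sa} went on to prove the law for the nodal length along a density one sequence of eigenvalues. All these works use the method of moments. They need to know that, for every $\ell$, most solutions of
\begin{equation}\label{corr}
\xi_1+\dots+\xi_\ell=0,\qquad \xi_i\in\mathbb Z^2,\quad |\xi_i|^2=\lambda,
\end{equation}
cancel in pairs. This is true for almost all $\lambda$ \cite{BB}, but is not known for all $\lambda$. The strongest result valid on every circle is due to Xie and Zhang \cite{XZ}. They found the order of magnitude of the number of solutions for $\ell=6$, and proved uniform $L^p$ bounds for $p<6$. For even $\ell\ge8$ the order of magnitude is open.

We remove the exceptional set of eigenvalues, both from the Gaussian limit and from the law for the nodal length, without counting the solutions of \eqref{corr} on general circles.

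\subsection{Statement of the main results}
Let $S$ be the set of positive integers that are sums of two squares. For $\lambda\in S$ put $\mathcal E_\lambda=\{\xi\in\mathbb Z^2:|\xi|^2=\lambda\}$ and $N=|\mathcal E_\lambda|$. We consider the real normalised eigenfunctions
\[
f(x)=\sum_{\xi\in\mathcal E_\lambda}a_\xi e(\xi\cdot x),\qquad a_{-\xi}=\overline{a_\xi},\qquad \sum|a_\xi|^2=1,
\]
where $e(t)=e^{2\pi it}$. We write $\Lc(f,B)$ for the length of $\{f=0\}\cap B$. The following class is the one studied in \cite{Sa}.

\begin{defn}
Fix a function $u\geq 1$ with $u(N)=N^{o(1)}$. We call $f$ \emph{flat} if $|a_\xi|^2\le u(N)/N$ for all $\xi$.
\end{defn}

Let $\mu_f=\sum|a_\xi|^2\delta_{\xi/\sqrt\lambda}$. For a symmetric probability measure $\mu$ on $\mathbb S^1\subset\mathbb C$, let $\widehat\mu(2)=\int z^2d\mu$ and
\[
c(\mu)=\frac1{2^{5/2}\pi}\int_0^{2\pi}\sqrt{1+|\widehat\mu(2)|\cos2\theta}\,d\theta .
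\]

\begin{thm}\label{main}
Let $B\subset\T^2$ be a fixed ball or $B=\T^2$. Uniformly for all $\lambda\in S$ and all flat $f$,
\begin{equation}\label{law}
\Lc(f,B)=c(\mu_f)\vol(B)\,(4\pi^2\lambda)^{1/2}\,(1+o_{N\to\infty}(1)).
\end{equation}
In particular, if all $|a_\xi|$ are equal, then \eqref{law} holds with the constant $1/(2\sqrt2)$.
\end{thm}

This extends \cite[Theorems 1.1 and 1.3]{Sa} to all eigenvalues. The condition $N\to\infty$ cannot be dropped. For $\lambda=4^j$ the function $\cos(2^{j+1}\pi x_1)+\cos(2^{j+1}\pi x_2)$ has equal coefficients and nodal length $2\sqrt{2\lambda}$.

Let $F_x(y)=f(x+y/\sqrt\lambda)$, and let $F_\mu$ be the centred stationary Gaussian field with covariance $\int e(y\cdot z)\,d\mu(z)$. Theorem \ref{main} is deduced from the following form of the Random Wave Model.

\begin{thm}\label{clt}
Let $f_n$ be any sequence of flat eigenfunctions with $N_n\to\infty$ and $\mu_{f_n}\to\mu$ weakly. Let $x$ be uniformly distributed in a fixed set of positive finite measure. Then $F_x$ converges to $F_\mu$ in distribution in $C^2_{\rm loc}(\R^2)$.
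\end{thm}

Our passage from Gaussian limits to nodal length works at all scales. It settles the question on shrinking balls raised after \cite[Theorem 1.1]{Sa}.

\begin{thm}\label{small}
Let $\varepsilon>0$. There is a set $S'\subset S$ of relative density one along which \eqref{law} holds uniformly for all flat $f$ and all balls $B\subset\T^2$ of radius larger than $\lambda^{-1/2+\varepsilon}$.
\end{thm}

The proofs use compactness and give no rate of convergence. We expect that flatness can be weakened to $\max|a_\xi|\to0$ in Theorems \ref{main} and \ref{clt}, but we do not prove this. In those two theorems, the full strength of flatness is used only in Section \ref{arith}.

\subsection{Outline of the proof}
We first pass to the limit in distribution and only then take moments. This discards the rare large values that make \eqref{corr} hard. Each split prime dividing $\lambda$ cuts $\mathcal E_\lambda$ in two, and each half is fixed by a finite group of translations that mixes the other half. Translation groups attached to prime valuations appear in Chang's sum-product work \cite{Ch}, and a related splitting drives the sixth moment bound of \cite{XZ}.

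In Section \ref{derand} we use many such primes to show that the first non-zero cumulant of order at least three is governed by a Hadamard matrix. This forces its order to be eight, and identifies it with a Gowers norm on $\F_2^m$. The same exception occurs for the Clifford group \cite{ZKGG}. We exclude it in Section \ref{curved}, using an inverse theorem for stabiliser states and the curvature of the circle. Section \ref{ui} replaces the log-integrability theorem of \cite{Sa} by a covering argument.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$. The disc of centre $y$ and radius $r$ is $B(y,r)$, and $B(r)=B(0,r)$. The symbol $\avg_B$ denotes the average over $B$. We identify $\mathbb Z^2$ with $\mathbb Z[i]$.

\section{Preliminaries}
In Sections \ref{process}, \ref{arith} and \ref{derand}, $f_n$ is a sequence of flat eigenfunctions with $N_n\to\infty$. We put $w_n(\xi)=|a_\xi|^2$, and often omit the index $n$.

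\subsection{The limit process}\label{process}
For $h_n:\mathcal E_{\lambda_n}\to\mathbb C$ define a random variable on $\T^2$ by
\[
X_n(h_n)(x)=\sum_\xi h_n(\xi)a_\xi e(\xi\cdot x).
\]
It is real if $h_n$ is \emph{Hermitian}, meaning $h_n(-\xi)=\overline{h_n(\xi)}$.

Fix a non-principal ultrafilter, and let $(\Xi,w)$ be the ultraproduct of the probability spaces $(\mathcal E_{\lambda_n},w_n)$ with its Loeb measure. Each $h\in L^\infty(w)$ is represented by a uniformly bounded sequence $(h_n)$. The joint laws of the $X_n(h_n)$ converge along the ultrafilter, and define a centred linear process $X(h)$, $h\in L^\infty(w)$. All functions on $\Xi$ below are bounded, and $\|\cdot\|$ is the $L^2(w)$ norm.

As in Zygmund's $L^4$ inequality \cite{Zy}, a non-zero vector has at most two ordered representations as a sum of two points of a circle. Hence
\begin{equation}\label{zyg}
\E X(h)\overline{X(h')}=\langle h,h'\rangle,\qquad
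\Var\Big(\sum_iX(h_i)X(h_i')\Big)\le2\Big\|\sum_ih_i\otimes h_i'\Big\|^2 .
\end{equation}
Indeed, both statements hold for $X_n$ by Parseval's identity. They give $\E|X_n(h_n)|^4\le3\|h_n\|^4$, so second moments converge, and the inequality passes to the limit by Fatou's lemma. In particular $\E|X(h)|^4\le3\|h\|^4$.

Let $\Gamma$ be the group of functions on $\Xi$ represented by $e(y_n\cdot\xi/\sqrt{\lambda_n})$, where $(y_n)$ is an arbitrary sequence in $\R^2$. By translation invariance,
\begin{equation}\label{inv}
\text{for each $\chi\in\Gamma$, the processes $X(\chi\,\cdot)$ and $X(\cdot)$ have the same law.}
\end{equation}

\subsection{Arithmetic background}\label{arith}
Let $k$ be the number of primes $p\equiv1\pmod4$ dividing $\lambda$, and let $e_p$ be their exponents. Then $N=4\prod(e_p+1)$. The case of few primes is known \cite{BB,Bo}; we recall the argument.

\begin{lem}\label{few}
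If $k=o(\log N)$ and the $h_n$ are Hermitian and uniformly bounded, then each moment of $X_n(h_n)$ differs by $o(1)$ from that of a centred Gaussian of variance $\|h_n\|^2$.
\end{lem}
\begin{proof}
By \cite{ESS}, in a subgroup of $\mathbb C^*$ of rank $k$ the equation $x_1+\dots+x_{\ell-1}=1$ has at most $\exp(C_\ell(k+1))$ solutions with no vanishing subsum. So \eqref{corr} has at most $N^{1+o(1)}$ solutions with no vanishing proper subsum. Splitting a general solution into such blocks, we find at most $N^{(\ell-1)/2+o(1)}$ solutions that do not cancel in pairs. Each contributes at most $N^{-\ell/2+o(1)}$ to the $\ell$-th moment. The pairings give the Gaussian moment, up to $o(1)$.
\end{proof}

For $p=\pi\bar\pi$ as above, put $v=\lceil e_p/2\rceil$, $\dd_{p,1}=\pi^v$ and $\dd_{p,0}=\bar\pi^{e_p+1-v}$. Each $\xi\in\mathcal E_\lambda$ is divisible by $\dd_{p,b}$ for exactly one $b\in\F_2$, which we call $s_p(\xi)$. Under the uniform measure on $\mathcal E_\lambda$ the $s_p$ are independent, and $s_p=0$ has probability $v/(e_p+1)\in[1/3,1/2]$.

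\begin{lem}\label{split}
Suppose that $\log N\le Ck$. Then there are independent even functions $s_1,s_2,\ldots:\Xi\to\F_2$, with $w(s_j=0)\in[1/3,1/2]$, that have the following property. Given $j,L\geq1$, $b\in\F_2$ and finitely many $h_a$ supported on $\{s_j=b\}$, there are $\chi_1,\dots,\chi_L\in\Gamma$, equal to $1$ on $\{s_j\ne b\}$, such that
\begin{equation}\label{mix}
\langle\chi_ih_a,\chi_{i'}h_{a'}\rangle=0\qquad\text{for all $a,a'$ and all $i\ne i'$.}
\end{equation}
\end{lem}
\begin{proof}
We have $k\to\infty$ and $\log u(N)=o(k)$. At least $k/2$ of the primes satisfy $e_p\le E:=e^{2C}$. Choose $t=o(k)$ with $u(N)2^{-t}\to0$. Let $I$ consist of the $t$ smallest of these primes and $J$ of the others. Define
\[
\gamma(\dd)=(w_n\otimes w_n)\{(\xi,\xi'):\dd\nmid\xi,\ \dd\mid\xi-\xi'\}.
\]

We bound $\gamma$ as in the larger sieve \cite{Ga}. Partition $\mathcal E_\lambda$ into fibres according to the valuations at all Gaussian primes not lying above $I$. There are at most $N2^{-t}$ fibres. Sample a fibre according to $w_n$, and then sample $\xi,\xi'$ independently from $w_n$ conditioned on it. Since $\gamma(\dd)$ is a sum of squares of masses of residue classes, Jensen's inequality shows that this can only increase the probability of the event defining $\gamma(\dd)$.

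The event $\xi=\xi'$ has probability at most $N2^{-t}\max w_n\le u(N)2^{-t}$. Otherwise write $\xi=gA$ and $\xi'=gA'$, where $A\neq A'$ both have norm $\prod_{p\in I}p^{e_p}$. If $p\in J$, $\dd_{p,b}\nmid\xi$ and $\dd_{p,b}\mid\xi-\xi'$, then the Gaussian prime dividing $\dd_{p,b}$ divides $A-A'$. As $0<|A-A'|^2\le4(\max I)^{Et}$, this happens for at most $Et+1$ pairs $(p,b)$. Therefore
\[
\sum_{p\in J}\sum_{b}\gamma(\dd_{p,b})\le Et+1+2k\,u(N)2^{-t}=o(k).
\]
So at least $k/5$ primes satisfy $\gamma(\dd_{p,0})+\gamma(\dd_{p,1})=o(1)$ uniformly.

Divide these primes into blocks of size $m_n$, where $m_n\to\infty$ and $m_n(1+\log u(N))=o(k)$. The relative entropy of $w_n$ with respect to the uniform measure is at most $\log u(N)$. Relative entropy with respect to a product measure is superadditive, so on some block $p_1,\dots,p_{m_n}$ the law of $(s_{p_j})_j$ has relative entropy $o(1)$. Let $s_j$ be the limit of $s_{p_j}$. Pinsker's inequality gives the independence and the bounds on $w(s_j=0)$.

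Finally, let $\dd=\dd_{p_j,1-b}$, and let $\tau$ be uniform in the finite subgroup of $\T^2$ annihilating $\dd\,\mathbb Z[i]$. Then $e(\xi\cdot\tau)=1$ whenever $s_{p_j}(\xi)\neq b$. By orthogonality of characters,
\[
\E_\tau|\langle e(\xi\cdot\tau)h_{a,n},h_{a',n}\rangle|^2\lesssim\gamma(\dd)\to0.
\]
So $L$ independent choices of $\tau$ give \eqref{mix}.
\end{proof}

\subsection{Stabiliser states}
Let $\mathcal K_m=\ell^2(\F_2^m)$. The Pauli group is generated by the scalar $i$, the translations, and the multiplications by characters. A \emph{code} is a projection $\Pi_G=|G|^{-1}\sum_{P\in G}P$, where $G$ is a subgroup not containing $-1$. Its rank is $2^m/|G|$. A \emph{stabiliser state} is a unit vector in the range of a code of rank one. We use the norm
\[
\St(v)=\max\{|\langle v,Q\rangle|:Q\text{ a stabiliser state}\}\le\|v\|,
\]
and two standard facts.
\begin{itemize}
\item[(S1)] If $\Pi$ is a code and $Q$ a stabiliser state, then either $\Pi Q=Q$, or $\Pi Q=sQ'$ with $Q'$ a stabiliser state and $0\le s\le2^{-1/2}$.
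\item[(S2)] If two codes of rank at most $D$ satisfy $\tr(\Pi\Pi')\ge\eta>0$, then both ranges lie in the range of a code of rank at most $D^2/\eta$.
\end{itemize}
For (S1), write $\Pi$ as a product of projections $(1+P)/2$. If $P$ commutes with the group fixing $Q$ then $PQ=\pm Q$, and otherwise $(1+P)Q/\sqrt2$ is a stabiliser state. For (S2), non-scalar Pauli operators have trace zero, so $\tr(\Pi_G\Pi_{G'})\le2^m|G\cap G'|/(|G||G'|)$. Now take $\Pi_{G\cap G'}$.

For real $v\in\mathcal K_m$, the Gowers norm is given by
\[
\|v\|_{U^3}^8=\sum_{a}\prod_{\omega\in\F_2^3}v(a(\omega)),
\]
where $a$ runs over the affine maps $\F_2^3\to\F_2^m$. We need the inverse theorem of Mehraban and Tahmasbi \cite[Theorem 1.1]{MT}, obtained independently by Arunachalam--Bravyi--Dutt and Bao--van Dordrecht--Helsen. It states that there are absolute constants $C$ and $0<\eta\le1$ such that
\begin{equation}\label{inverse}
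\|v\|_{U^3}\le C\,\St(v)^{\eta}\|v\|^{1-\eta}.
\end{equation}

\section{De-randomisation for every eigenvalue}\label{derand}
In this section we prove the following central limit theorem, assuming Proposition \ref{stab} below.

\begin{prop}\label{gauss}
If the $h_n$ are Hermitian and uniformly bounded, then
\[
\int_{\T^2}e^{iX_n(h_n)}dx-e^{-\|h_n\|^2/2}\to0 .
\]
\end{prop}

By Lemma \ref{few} and passage to subsequences, we may assume that $\log N\le Ck$. It then suffices to show that $X(h)$ is Gaussian for each Hermitian $h$. We fix the functions $s_j$ of Lemma \ref{split}.

\subsection{Moments and cumulants}
\begin{lem}\label{moments}
For every $q<\infty$ we have $\|X(h)\|_{L^q}\le C_q\|h\|$.
\end{lem}
\begin{proof}
Let $M(t)$ be the supremum of $r^4\,\mathbb P(|X(h)|>r)$ over $r\ge t$ and Hermitian $h$ with $\|h\|\le1$. Then $M(t)\le3$.

Take $\|h\|=1$ and $r\geq t$. The centred indicators of the sets $\{s_j=0\}$ are orthogonal, so they tend weakly to zero. Hence for large $j$ the functions $h_b=h1_{\{s_j=b\}}$ satisfy $\alpha_b:=\|h_b\|^2\in[0.3,0.7]$. Write $X_b=X(h_b)$. If $|X(h)|>r$, then either some $|X_b|$ exceeds $0.9r$, or both exceed $r/10$. Since $0.9>\sqrt{0.7}$,
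\[
r^4\sum_b\mathbb P(|X_b|>0.9r)\le\frac{\alpha_0^2+\alpha_1^2}{0.9^4}M(t)\le0.9\,M(t).
\]

Apply Lemma \ref{split} to $h_1$. By \eqref{inv}, in $\E[1_{\{|X_0|>r/10\}}X_1^2]$ we may replace $X_1^2$ by $L^{-1}\sum_iX(\chi_ih_1)^2$. By \eqref{zyg} this average tends to $\alpha_1$ in $L^2$ as $L\to\infty$. Therefore
\[
r^4\,\mathbb P(|X_0|>r/10,\ |X_1|>r/10)\le100r^2\,\mathbb P(|X_0|>r/10)\le10^6t^{-2}M(t/10).
\]
Altogether $M(t)\le10^7t^{-2}M(t/10)$. Iterating, $M$ decays faster than any power. The general case follows by taking real and imaginary parts.
\end{proof}

For Hermitian $h_a$, let $\kappa_\ell(h_1,\dots,h_\ell)$ be the joint cumulant of the $X(h_a)$, and put $\kappa_\ell(h)=\kappa_\ell(h,\dots,h)$. This is a symmetric multilinear form, and Lemma \ref{moments} bounds it by $C_\ell\prod\|h_a\|$. If each $h_a$ is supported on a set $\{s_j=b_a\}$, we call $((-1)^{b_a})_{a\le\ell}$ the \emph{pattern at $j$}. A pattern is \emph{balanced} if its entries sum to zero.

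\begin{lem}\label{patterns}
Let $\ell\ge3$, and suppose that $\kappa_r\equiv0$ for $3\le r<\ell$. If $\kappa_\ell(h_1,\dots,h_\ell)\ne0$, then:
\begin{enumerate}
\item every pattern of $(h_a)$ is constant or balanced, and is constant if $\ell\le4$;
\item any two patterns of $(h_a)$ are parallel or orthogonal.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that the pattern at $j$ is not constant, and let $A$ be one of its two classes, with $|A|\le\ell/2$. Take $\chi_i$ as in Lemma \ref{split} for the $h_a$, $a\in A$. Put
\[
Y_i=\prod_{a\in A}X(\chi_ih_a),\qquad Y'=\prod_{a\notin A}X(h_a).
\]
Expand $\Cov(Y_i,Y')$ as a sum over the partitions having a block that meets both $A$ and its complement. Such a block contributes zero if it has size two, by orthogonality, and also if it has size between $3$ and $\ell-1$. So, by \eqref{inv},
\[
\kappa_\ell(h_1,\dots,h_\ell)=\Cov\Big(L^{-1}\sum_iY_i,\ Y'\Big).
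\]
Thus the variance of $L^{-1}\sum Y_i$ cannot tend to zero as $L\to\infty$. By \eqref{zyg} this excludes $|A|\le2$. It also shows that $\Cov(Y_i,Y_{i'})\ne0$ for some $L$ and some $i\ne i'$. The same expansion, with \eqref{mix}, shows that this covariance vanishes if $2|A|<\ell$. This proves (1).

When $2|A|=\ell$, the expansion gives
\[
\kappa_\ell\big((\chi_ih_a)_{a\in A},(\chi_{i'}h_a)_{a\in A}\big)=\Cov(Y_i,Y_{i'})\ne0.
\]
Let $A'$ be a class of a balanced pattern of $(h_a)$ at $j'$. The pattern of the new tuple at $j'$ has a class of size $2|A\cap A'|$. Applying (1) to the new tuple gives $|A\cap A'|\in\{0,\ell/4,\ell/2\}$. This proves (2) for two balanced patterns, and the other cases are immediate.
\end{proof}

For $b\in\F_2^m$ let $h_b$ be the restriction of $h$ to $\{(s_1,\dots,s_m)=b\}$. Define the random vector
\[
Z_m(h)=(X(h_b))_{b\in\F_2^m}\in\mathcal K_m .
\]
We have $\E\|Z_m(h)\|^2=\|h\|^2$. By Lemma \ref{moments} and Minkowski's inequality, all moments of $\|Z_m(h)\|$ are bounded uniformly in $m$.

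\begin{prop}\label{eight}
We have $\kappa_\ell\equiv0$ for $3\le\ell\le7$, and for Hermitian $h$
\begin{equation}\label{k8}
\kappa_8(h)=30\lim_{m\to\infty}\E\|Z_m(h)\|_{U^3}^8 .
\end{equation}
If $\kappa_8\equiv0$, then $\kappa_\ell\equiv0$ for all $\ell\ge3$.
\end{prop}
\begin{proof}
Suppose that the cumulants of orders $3,\dots,\ell-1$ vanish, and let $|h|\le1$. Expand
\[
\kappa_\ell(h)=\sum_{b^1,\dots,b^\ell\in\F_2^m}\kappa_\ell(h_{b^1},\dots,h_{b^\ell}).
\]
Each term is specified by its $m$ patterns, and is at most $C_\ell\prod_j\prod_aw(s_j=b^a_j)^{1/2}$ in modulus. In this product a balanced pattern contributes a factor at most $2^{-\ell/2}$. The factors of the two constant patterns add up to at most $(2/3)^{\ell/2}+(1/3)^{\ell/2}$.

By Lemma \ref{patterns}, the patterns of a non-zero term, together with the constant vector, determine $d\le\ell$ mutually orthogonal lines. Moreover $d=1$ if $\ell\le4$ or $\ell$ is odd. If $\ell=6$ then $d\le2$, since balanced sign vectors of length six are never orthogonal. There are $O_\ell(1)$ systems of such lines. So the terms with a given $d$ contribute $O_\ell(\vartheta^m)$, where
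\[
\vartheta=(2/3)^{\ell/2}+(1/3)^{\ell/2}+(d-1)2^{1-\ell/2}.
\]
We have $\vartheta<1$ if $d=1$. Further, $\vartheta\le\frac13+\frac14$ if $\ell=6$, $\vartheta\le\frac{17}{81}+\frac34$ if $\ell=8$ and $d\le7$, and $\vartheta\le\frac{11}{81}+\frac9{16}$ if $\ell\ge10$. Letting $m\to\infty$ and polarising gives $\kappa_\ell\equiv0$ whenever $\ell\ne8$.

For $\ell=8$, only the terms with $d=8$ survive. The Hadamard matrix of order eight is unique up to equivalence. So the eight lines are spanned by the characters, for some identification of $\{1,\dots,8\}$ with $\F_2^3$. This gives $8!/|\mathrm{AGL}_3(\F_2)|=30$ systems of lines, and by symmetry they contribute equally.

For a given system, the patterns lie on its lines exactly when $a\mapsto b^a$ is affine. If $d=8$ this map is injective, so the $h_{b^a}$ are orthogonal and the cumulant equals $\E\prod_aX(h_{b^a})$. The affine maps with $d\le7$ contribute $o(1)$ to the sum of these moments, by the bound above. This proves \eqref{k8}.
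\end{proof}

\subsection{Frequencies without a continuous scaling limit}
Given $\theta_n\in\R$ and $\delta_n\in(0,1]$, consider the \emph{arc} in $\Xi$ defined by $|\arg\xi-\theta_n|\le\delta_n$. It carries the coordinate
\[
t(\xi)=\lim(\arg\xi-\theta_n)/\delta_n\in[-1,1].
\]
A \emph{patch} is a measurable subset of an arc on which the law of $t$ under $w$ has no atoms. Choose countably many disjoint patches whose union has maximal measure, and let $\Xi_0$ be the complement of the union. It contains no patch of positive measure, and it is symmetric under $\xi\mapsto-\xi$ up to a null set.

\begin{prop}\label{lacunary}
If $h$ is Hermitian and supported on $\Xi_0$, then $X(h)$ is Gaussian.
\end{prop}

We first show that $\Gamma$ contains many small perturbations of such a function.

\begin{claim}\label{noncompact}
Let $g\ne0$ be supported on $\Xi_0$, let $\nu=|g|^2w$, and let $0<\varepsilon<\|g\|$. Then $V=\{\chi\in\Gamma:\|\chi-1\|_{L^2(\nu)}\le\varepsilon\}$ is not totally bounded in $L^2(\nu)$.
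\end{claim}
\begin{proof}
For a positive sequence $R=(R_n)$, let $\Gamma_R\subset\Gamma$ be the set of elements with $|y_n|\le R_n$. We first show that if $\Gamma_R$ is totally bounded, then so is the group it generates.

Let $A\subset\{g\neq0\}$ have positive measure, and represent $A$ and $\nu$ by $A_n$ and $\nu_n$. A finite net for $\Gamma_R$ gives a net at level $n$, for all $n$ in a member of the ultrafilter. So two independent uniform points $y,y'\in B(R_n)$ give functions close in $L^2(\nu_n)$ with probability bounded below. If $\rho$ is the uniform measure on the unit disc, it follows that
\[
\iint_{A_n\times A_n}\big|\widehat\rho\big(R_n(\xi-\xi')/\sqrt{\lambda_n}\big)\big|^2d\nu_n\,d\nu_n
=\E_{y,y'}\Big|\int_{A_n}e\big((y-y')\cdot\xi/\sqrt{\lambda_n}\big)d\nu_n\Big|^2
\]
is bounded below. As $\widehat\rho$ vanishes at infinity, some arc with $\delta_n=\min(1,1/R_n)$ meets $A$ in positive measure. The intersection is not a patch, so $t$ is constant on a subset of positive measure. On that subset every element of $\Gamma_R$ is constant. By exhaustion, $\{g\ne0\}$ is a countable union of such subsets, up to a null set. The unimodular functions that are constant on each of them form a compact group, as required.

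Now suppose that $V$ is totally bounded. Let $T\subset\Gamma$ be a totally bounded subgroup, with an $\varepsilon/2$-net $1=\chi^1,\dots,\chi^r\in T$. Let $d_n(y)$ be the distance in $L^2(\nu_n)$ from $e(y\cdot\xi/\sqrt{\lambda_n})$ to the representatives of this net. The function $d_n$ is continuous and vanishes at $0$. It exceeds $\varepsilon$ somewhere, because the inner product with each $\chi^i_n$ has mean square $\sum_\xi\nu_n(\xi)^2\to0$ over a period.

Let $R_n$ be the largest radius such that $d_n\le\varepsilon$ on $B(R_n)$. Then $\Gamma_R\subset\bigcup\chi^iV$ is totally bounded. Hence so is the group $T'$ generated by $T$ and $\Gamma_R$. Some element of $\Gamma_R$ is at distance exactly $\varepsilon$ from the net. Dividing it by the nearest $\chi^i$ gives an element of $T'\cap V$ at distance at least $\varepsilon/2$ from $T$. Starting from the trivial group and iterating, we obtain an infinite $\varepsilon/2$-separated subset of $V$, a contradiction.
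\end{proof}

\begin{proof}[Proof of Proposition \ref{lacunary}]
The argument is a Lindeberg replacement, in the spirit of the infinitesimal exchangeable pairs of \cite{Me}. Put $\Phi(g)=e^{\|g\|^2/2}\,\E e^{iX(g)}$ for Hermitian $g$. It suffices to show that $\Phi(h)=1$, since we may rescale $h$.

Suppose that $\|g\|\le\|h\|$ and that $\chi_i\in\Gamma$ converge weakly to $\psi$. Then $\zeta_i=(\chi_i-\psi)g$ tends weakly to zero, and $\|\zeta_i\|^2\to\alpha:=\|g\|^2-\|\psi g\|^2$. By \eqref{zyg}, both $X(\zeta_i)$ and $X(\zeta_i)^2-\|\zeta_i\|^2$ tend weakly to zero in $L^2$. Using \eqref{inv} and Taylor's formula,
\[
\E e^{iX(g)}=\lim_i\E e^{iX(\psi g)}e^{iX(\zeta_i)}=(1-\alpha/2)\,\E e^{iX(\psi g)}+O(\alpha^{3/2}).
\]
Therefore
\begin{equation}\label{lind}
|\Phi(g)-\Phi(\psi g)|\le C_h\big(\|g\|^2-\|\psi g\|^2\big)^{3/2}.
\end{equation}

Fix $\eta>0$. Consider the even functions $\varphi:\Xi\to[0,1]$ satisfying
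\[
|\Phi(h)-\Phi(\varphi h)|\le\eta\big(\|h\|^2-\|\varphi h\|^2\big).
\]
This set contains $1$ and is closed under decreasing limits, so it has a minimal element $\varphi$. Suppose that $g=\varphi h\ne0$.

By Claim \ref{noncompact} there is a separated sequence $\chi_i\in V$, and we may assume that it has a weak limit $\psi$. The convergence in $L^2(\nu)$ is not strong, so
\[
0<\|g\|^2-\|\psi g\|^2\le2\int(1-\operatorname{Re}\psi)\,d\nu\le\varepsilon^2 .
\]
Apply \eqref{lind} to $(g,\psi)$ and then to $(\psi g,\bar\psi)$. This gives
\[
|\Phi(g)-\Phi(|\psi|^2g)|\le C_h\varepsilon\big(\|g\|^2-\||\psi|^2g\|^2\big).
\]
If $C_h\varepsilon\le\eta$, then $|\psi|^2\varphi$ contradicts the minimality of $\varphi$. Hence $\varphi h=0$ and $|\Phi(h)-1|\le\eta\|h\|^2$. Let $\eta\to0$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{gauss}}
On an arc, write $\phi=\arg\xi-\theta_n$ and $\delta=\lim\delta_n\in[0,1]$, and define
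\[
z(\xi)=\lim\big(\delta_n^{-1}\sin\phi,\ \delta_n^{-2}(1-\cos\phi)\big).
\]
This is an injective continuous function of $t(\xi)$. Its values lie on a compact piece $\mathcal C$ of the conic
\[
q(z):=z_1^2+\delta^2z_2^2-2z_2=0,
\]
and $\mathcal C$ is the graph of a function whose second derivative is bounded above and below by positive constants. Put $e_y(z)=e(y\cdot z)$. The following proposition is proved in Section \ref{curved}.

\begin{prop}\label{stab}
Let $\sigma$ be a non-atomic measure on $\mathcal C$ of mass at most one. Then
\[
\lim_{R\to\infty}\ \sup_{m,U}\ \avg_{y\in B(R)}\St(Ue_y)=0,
\]
where $U$ runs over the linear contractions $L^2(\sigma)\to\mathcal K_m$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{gauss} assuming Proposition \ref{stab}]
Let $g$ be supported on a patch $A$, with $|g|\le1$. We claim that $\E\,\St(Z_m(g))\to0$.

Let $\sigma=z_*(w|_A)$. At level $n$, $z$ is an affine function of $\xi$. So on $A$ each $e_y\circ z$ is a unimodular constant times an element of $\Gamma$. By \eqref{inv}, the law of $\St(Z_m((e_y\circ z)g))$ does not depend on $y$.

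Given $R$ and $\eta>0$, let $P$ be the orthogonal projection onto a span of finitely many exponentials such that $\|e_y-Pe_y\|\le\eta$ on $B(R)$. Define the random map
\[
U\varphi=\tfrac12Z_m\big(((P\varphi)\circ z)\,g\big).
\]
For fixed $g',g''$, \eqref{zyg} shows that $\langle Z_m(g'),Z_m(g'')\rangle$ has mean $\langle g',g''\rangle$ and variance $O((2/3)^m)$. Hence $U$ is a contraction with probability tending to one. Averaging over $y\in B(R)$ and using the moment bounds for $\|Z_m\|$, we get
\[
\limsup_m\E\,\St(Z_m(g))\le\eta+2\sup_{m,U}\avg_{B(R)}\St(Ue_y).
\]
The claim now follows from Proposition \ref{stab}.

Let $h$ be Hermitian, and write $h=h'+h''$ with $h'=h1_{\Xi_0}$. Then $h''$ is an $L^2$ limit of finite sums of functions supported on patches. As $\St$ is a norm and $\E\,\St(Z_m(g))\le\|g\|$ for all $g$, the claim gives $\E\,\St(Z_m(h''))\to0$. By \eqref{inverse} and the moment bounds, $\E\|Z_m(h'')\|_{U^3}^8\to0$. The same limit holds for $h'$, by Proposition \ref{lacunary} and \eqref{k8}.

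The triangle inequality for the Gowers norm and \eqref{k8} now give $\kappa_8(h)=0$. By Proposition \ref{eight}, all cumulants of order at least three vanish. So $X(h)$ is Gaussian.
\end{proof}

\section{Curved spectra and stabiliser states}\label{curved}
The proof of Proposition \ref{stab} sets two facts against each other. The overlap of a stabiliser state with a code has a gap, by (S1). On the other hand, the energy density of a wave with curved spectrum cannot have a gap at large scales.

\subsection{Large-scale energy densities}
The next lemma uses the C\'ordoba--Fefferman orthogonality argument and the transport equation for semiclassical measures \cite{Ge}.

\begin{lem}\label{nogap}
Let $0\le A_j\le1$ be operators on $L^2(\sigma)$, and let $R_j\to\infty$. Then a subsequence of $\phi_j(y)=\langle A_je_{R_jy},e_{R_jy}\rangle$ converges in $L^2_{\rm loc}(\R^2)$. If the limit $\phi$ almost everywhere avoids an interval $(0,\beta)$, then either $\phi=0$ a.e.\ or $\phi\ge\beta$ a.e.
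\end{lem}
\begin{proof}
\emph{Compactness.} Write $A=A_j$ and $R=R_j$. Cut $\mathcal C$ into pieces $I$ of horizontal length $1/R$, discarding those of measure zero. Then $\phi_j=\sum_{I,I'}\phi_{II'}$, where
\[
\phi_{II'}(y)=\langle A1_Ie_{Ry},1_{I'}e_{Ry}\rangle
\]
has spectrum in the closure of $R(I-I')$. Fix a large $L$, and call $(I,I')$ \emph{far} if the two pieces are at distance at least $L/R$. Since $|\phi_{II'}|\le\sqrt{\sigma(I)\sigma(I')}$, the sum over the other pairs is $O(L)$. It has spectrum in a disc of radius $O(L)$, so it is equicontinuous in $j$.

Let $\rho\ge0$ be integrable, with compactly supported Fourier transform, and at least $1$ on a given disc. Suppose that two far terms $\phi_{II'}$ and $\phi_{JJ'}$ are not orthogonal in $L^2(\rho)$. Then $I-I'$ and $J-J'$ are within $O(1/R)$ of each other. So $I,I',J$ determine $J'$ up to $O(1)$ choices. Two parallel chords of length at least $L/R$ are involved, so curvature also gives $\operatorname{dist}(I,J)\lesssim1/L$.

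Let $\omega(L)$ be the largest mass of a piece of $\mathcal C$ of length $C/L$, for a suitable constant $C$. The Schur test with weights $\sigma(I)$, followed by Bessel's inequality in $I$, gives
\[
\Big\|\sum_{\rm far}\phi_{II'}\Big\|_{L^2(\rho)}^2\lesssim\omega(L)\int\sum_{I,I'}\frac{|\phi_{II'}|^2}{\sigma(I)}\,\rho
\le\omega(L)\int\sum_{I'}\|A1_{I'}e_{Ry}\|^2\rho\lesssim\omega(L).
\]
As $\sigma$ has no atoms, $\omega(L)\to0$ as $L\to\infty$. This proves compactness.

\emph{Transport.} After passing to a subsequence, $\langle A_j\varphi e_{R_jy},\varphi'e_{R_jy}\rangle$ has a weak$^*$ limit $W(\varphi,\varphi')\in L^\infty(\R^2)$ for all continuous $\varphi,\varphi'$. We have $W(\varphi,\varphi')=W(\varphi\overline{\varphi'},1)$. For exponentials this holds because translation by $O(1/R_j)$ does not change weak$^*$ limits, and the general case follows by density. So $0\le W(\varphi,1)\le\int\varphi\,d\sigma$ for $\varphi\ge0$. By the Radon--Nikodym theorem,
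\[
W(\varphi,1)(y)=\int\varphi(z)a(y,z)\,d\sigma(z),\qquad0\le a\le1 .
\]
On the conic we have $(z-z')\cdot(\nabla q(z)+\nabla q(z'))=0$. Hence the vector field
\[
\langle A_j\varphi\nabla q\,e_y,e_y\rangle+\langle A_j\varphi e_y,\nabla q\,e_y\rangle
\]
is divergence free. In the limit, for $\sigma$-almost every $z$, the function $a(\cdot,z)$ is constant along lines of direction $\nabla q(z)$. Also $\phi=\int a(\cdot,z)\,d\sigma(z)$.

\emph{Absence of a gap.} Let $Y=\{\phi>0\}$ and $Y_z=\{a(\cdot,z)>0\}$. Up to null sets, $Y_z$ is a union of lines of direction $\nabla q(z)$ and is contained in $Y$. Almost every point of $Y$ lies in $Y_z$ for a set of $z$ of mass at least $\beta$. Choose $\eta\in(0,\pi/2)$ so that the $z$ for which $\nabla q(z)$ makes an angle at most $\eta$ with any given line have mass at most $\beta/2$.

Let $d(y,r)$ be the density of $Y$ in $B(y,r)$. The lines of $Y_z$ meeting $B(y,r)$ have transverse measure $O(r\,d(y,2r))$. If the directions of $z$ and $z'$ make an angle greater than $\eta$, then
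\[
\vol(Y_z\cap Y_{z'}\cap B(y,r))\lesssim_\eta r^2d(y,2r)^2 .
\]
Almost every point of $Y$ lies in $Y_z\cap Y_{z'}$ for a set of such pairs of mass at least $\beta^2/2$. Integrating over the pairs gives
\[
d(y,r)\le C_{\beta,\eta}\,d(y,2r)^2 .
\]

Suppose that the complement of $Y$ has a density point. For some $r$, the density $d(y,r)$ is then small for all $y$ near that point. Iterating the last inequality, $d(y,2^{-i}r)\to0$ for these $y$. So $Y$ meets some disc $B(y_0,r_0)$ in a null set.

Almost all lines of $Y_z$ therefore miss this disc. A line through a point of $B(y_0,r_0/\cos\eta)$ that misses the disc makes an angle at most $\eta$ with the tangential direction at that point. So $\phi\le\beta/2$, and hence $\phi=0$, almost everywhere on the larger disc. Repeating this step shows that $Y$ is null.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}
Suppose that the upper limit in the proposition is at least $3c>0$. Define
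\[
\Psi(v)=(\St(v)-c)_+-c\|v\|^2,\qquad
\Theta=\limsup_{R\to\infty}\ \sup_{m,U}\ \avg_{B(R)}\Psi(Ue_y).
\]
Then $\Theta\ge c$. The centre of the disc plays no role, since multiplication by $e_y$ is unitary.

\emph{An extremal wave.} The functions $y\mapsto\Psi(Ue_y)$ are uniformly bounded and uniformly Lipschitz. Take a sequence realising $\Theta$, and translate each term by a uniform point of its disc. A subsequential limit of the resulting laws is a stationary random function with mean $\Theta$. By the ergodic theorem, its support contains a function whose averages over $B(R)$ converge to a limit at least $\Theta$. This function is a locally uniform limit of functions $\Psi(U_ne_y)$, with contractions $U_n:L^2(\sigma)\to\mathcal K_{m_n}$.

Let $\mathcal K$ be the Hilbert space ultraproduct of the $\mathcal K_{m_n}$, and let $\mathcal Q\subset\mathcal K$ be the set of limits of stabiliser states. For $v=(v_n)\in\mathcal K$ put
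\[
\St(v)=\max_{Q\in\mathcal Q}|\langle v,Q\rangle|=\lim\St(v_n).
\]
The $U_n$ define a contraction $U:L^2(\sigma)\to\mathcal K$. Composing it with the projection onto the closed span of $\mathcal Q$ does not decrease $\Psi$. So we may assume that $v(y)=Ue_y$ lies in this span, and that
\begin{equation}\label{lower}
\liminf_{R\to\infty}\avg_{B(R)}\Psi(v(y))\ge\Theta .
\end{equation}

On a finite-dimensional subspace, any contraction $U':L^2(\sigma)\to\mathcal K$ is a limit of contractions into the $\mathcal K_{m_n}$. The set of $e_y$ with $y$ in a disc is precompact. Hence
\begin{equation}\label{upper}
\avg_{B}\Psi(U'e_y)\le\Theta+o(1),
\end{equation}
uniformly in $U'$, as the radius of the disc $B$ tends to infinity. It follows from \eqref{lower} and \eqref{upper} that $\Psi(v(Ry))\to\Theta$ weak$^*$ in $L^\infty(\R^2)$ as $R\to\infty$.

\emph{Projections that increase $\Psi$.} By a code in $\mathcal K$ we mean a limit of codes of bounded rank. Given a finite subset of $\mathcal Q$, choose as few codes as possible whose ranges cover it. By (S2), two non-orthogonal codes can be merged into one. So the chosen codes are mutually orthogonal. Also, no $Q\in\mathcal Q$ has non-zero projection on two of them, since we could merge the rank one code of $Q$ with the first and then merge the result with the second. Their sum $\Pi$ is therefore a projection of finite rank that satisfies (S1) for every $Q\in\mathcal Q$.

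Put $\beta=c^2/16$. We claim that, for every $v\in\mathcal K$,
\begin{equation}\label{gain}
\|v-\Pi v\|^2\le\beta\quad\Longrightarrow\quad\Psi(\Pi v)\ge\Psi(v)+c\|v-\Pi v\|^2 .
\end{equation}
This is clear if $\St(v)\le c$. Otherwise it suffices to show that $\St(\Pi v)\ge\St(v)$. Take $Q$ with $|\langle v,Q\rangle|=\St(v)$. If $\Pi Q=Q$, we are done. If not, (S1) gives
\[
\tfrac34\St(v)\le|\langle\Pi v,Q\rangle|\le2^{-1/2}\St(\Pi v),
\]
which suffices because $\frac34\sqrt2>1$.

\emph{The contradiction.} By compactness, there is a projection $\Pi_j$ as above with $\|v(y)-\Pi_jv(y)\|\le1/j$ on $B(j)$. As $\Pi_j$ has finite rank and $\sigma$ has no atoms, Wiener's lemma gives $\avg_{B(R)}\|\Pi_jv\|^2\to0$ as $R\to\infty$. On the other hand, \eqref{lower} gives $\liminf_R\avg_{B(R)}\|v\|^2\ge c^2$. By continuity in $R$, for large $j$ there is $R_j\ge j$ such that
\[
\phi_j(y)=\|(1-\Pi_j)v(R_jy)\|^2\qquad\text{satisfies}\qquad\avg_{B(1)}\phi_j=\beta/2 .
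\]
Apply Lemma \ref{nogap} with $A_j=U^*(1-\Pi_j)U$. Along a subsequence, $\phi_j\to\phi$ locally in $L^2$ and almost everywhere.

By \eqref{upper}, every weak$^*$ limit of $\Psi(\Pi_jv(R_jy))$ is at most $\Theta$. By \eqref{gain}, it is at least $\Theta+c\phi$ on the set $\{\phi<\beta\}$. So $\phi$ almost everywhere avoids $(0,\beta)$. Lemma \ref{nogap} now shows that $\phi=0$ a.e.\ or $\phi\ge\beta$ a.e. Both contradict $\avg_{B(1)}\phi=\beta/2$. \qed

\section{Uniform integrability of the local nodal length}\label{ui}
We regard eigenfunctions as periodic functions on $\R^2$, and write $\Lc(F_x)$ for the nodal length of $F_x$ in $[-1/2,1/2]^2$.

\begin{prop}\label{UI}
Let $f_n$ be eigenfunctions and $D_n$ discs of radii $r_n$, with $r_n\sqrt{\lambda_n}\to\infty$. Suppose that, for $x$ uniform in $4D_n$, the variable $f_n(x)$ has bounded second moment and converges in distribution to a standard Gaussian. Then, for every sufficiently large $K$,
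\[
\limsup_n\ \avg_{x\in2D_n}\Lc(F_x)\,1_{\{\Lc(F_x)>C\log K\}}\lesssim\frac{\log K}{K},
\]
where $C$ is an absolute constant.
\end{prop}
\begin{proof}
We use the estimate of Donnelly and Fefferman \cite[Proposition 6.7]{DF}; see also \cite[Lemma 5.5]{Sa}. If $H$ is harmonic in $\R^3$, then its zero set in a ball $\mathcal B$ of radius $s$ has area
\[
\lesssim s^2\Big(1+\log\frac{\sup_{3\mathcal B}|H|}{\sup_{\mathcal B}|H|}\Big).
\]
Put $g(y)=f(y/\sqrt\lambda)$, and apply this to $g(y)e^{2\pi t}$ with $s=2r$. By the mean value inequality we get, for $r\ge1$,
\begin{equation}\label{df}
\Lc(g,B(y,r))\lesssim r\Big(r+\log^+\frac{(\avg_{B(y,8r)}g^2)^{1/2}}{\sup_{B(y,r)}|g|}\Big).
\end{equation}

Let $D=\sqrt{\lambda_n}D_n$, and define $G=(1_{\{|g|<1/K\}}+g^2/K)1_{4D}$. By hypothesis, $\int G\lesssim\vol(D)/K$ for large $n$. If $B(y,8r)\subset4D$ and $\avg_{B(y,8r)}G<1/100$, then $\sup_{B(y,r)}|g|\ge1/K$ and $\avg_{B(y,8r)}g^2\le K$. In that case \eqref{df} gives
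\begin{equation}\label{good}
\Lc(g,B(y,r))\le Cr^2\log K .
\end{equation}

Call $y\in2D$ \emph{bad} if $\avg_{B(y,r)}G\ge1/100$ for some $r\ge1$, and let $r(y)$ be the largest such radius. If $y$ is not bad, then \eqref{good} with $r=1$ gives $\Lc(F_{y/\sqrt\lambda})\le C\log K$. If $y$ is bad, then $r(y)^2\lesssim\vol(D)/K$, so $B(y,40r(y))\subset4D$ for large $K$.

By Vitali's lemma, we can select disjoint discs $B(y_i,r_i)$ from the $B(y,r(y))$ whose fivefold dilates cover them all. By the maximality of $r_i$, \eqref{good} applies to $B(y_i,5r_i)$. Fubini's theorem then yields
\[
\int_{y\text{ bad}}\Lc(F_{y/\sqrt\lambda})\,dy\le\sum_i\Lc(g,B(y_i,5r_i))\lesssim\log K\sum_ir_i^2\lesssim\log K\int G .
\]
This is the required bound.
\end{proof}

\section{Concluding the proofs of the main results}
\subsection{Proof of Theorem \ref{clt}}
A real linear combination of values of $F_x$ has the form $X_n(h_n)(x)$, with $h_n$ Hermitian and uniformly bounded. Moreover $\|h_n\|^2$ converges to the corresponding variance for $F_\mu$. Put $G_n=e^{iX_n(h_n)}$ and
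\[
r_n(\tau)=\sum_\xi|h_n(\xi)|^2w_n(\xi)e(\xi\cdot\tau).
\]
Proposition \ref{gauss} applies to $(e(\xi\cdot\tau_n)-1)h_n$ for every sequence $\tau_n$. So, uniformly in $\tau$,
\[
\int_{\T^2}G_n(x+\tau)\overline{G_n(x)}\,dx=\exp\big(r_n(\tau)-\|h_n\|^2\big)+o(1).
\]
The left side has Fourier coefficients $|\widehat G_n|^2$, and $\|r_n\|_{L^2(\T^2)}\to0$. Hence $\widehat G_n(\eta)\to0$ for each fixed $\eta\ne0$.

Together with Proposition \ref{gauss}, this shows that $G_n$ converges weak$^*$ to the constant $\exp(-\lim\|h_n\|^2/2)$. The finite-dimensional distributions therefore converge when $x$ is uniform in any fixed set of positive finite measure. Every derivative of $F_x$ has bounded second moment, so the Sobolev embedding gives tightness in $C^2_{\rm loc}$. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{small}}
The function $c$ is continuous and positive. By compactness, it is therefore enough to treat sequences with $\mu_{f_n}\to\mu$.

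We use standard facts about $F_\mu$; see \cite[Chapter 6]{AW} and \cite[Lemmas 3.3, 3.4 and 6.1]{Sa}. Almost surely $F_\mu$ has no singular zeros. This is Bulinskaya's lemma if $\mu$ is not supported on a line, and otherwise $F_\mu$ is a plane cosine wave. Almost surely its zero set also meets the boundary of the unit square in a set of length zero. The functional $\Lc$ is $C^2$-continuous at every function with these two properties. Finally, the Kac--Rice formula gives
\[
\E\Lc(F_\mu)=\frac{\E|\nabla F_\mu(0)|}{\sqrt{2\pi}}=\frac1{4\sqrt{2\pi}}\int_0^{2\pi}\E|\partial_\theta F_\mu(0)|\,d\theta=2\pi c(\mu).
\]
Here $\partial_\theta$ is the derivative in direction $\theta$. Its variance is $2\pi^2(1+|\widehat\mu(2)|\cos2(\theta-\theta_0))$ for some $\theta_0$.

Suppose that the discs $D_n$ satisfy the hypotheses of Proposition \ref{UI}, and that $F_x\to F_\mu$ in distribution for $x$ uniform in $D_n$. Then $\Lc(F_x)\to\Lc(F_\mu)$ in distribution, and Proposition \ref{UI} gives convergence of the means. Let $D_n^\pm$ be the concentric discs of radii $r_n\pm\lambda_n^{-1/2}$. By Fubini's theorem,
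\[
\sqrt{\lambda_n}\int_{D_n^-}\Lc(F_x)\,dx\le\Lc(f_n,D_n)\le\sqrt{\lambda_n}\int_{D_n^+}\Lc(F_x)\,dx .
\]
By Proposition \ref{UI} again, the integral over $D_n^+\setminus D_n^-$ is $o(\vol(D_n))$. This proves \eqref{law} for the discs $D_n$.

\begin{proof}[Proof of Theorem \ref{main}]
For a fixed disc, the hypotheses above follow from Theorem \ref{clt} and the normalisation of $f$. For $B=\T^2$, use the identity $\Lc(f,\T^2)=\sqrt\lambda\int_{\T^2}\Lc(F_x)\,dx$ and apply Proposition \ref{UI} to a disc containing a fundamental domain. If all $|a_\xi|$ are equal, then $\mu_f$ is invariant under rotation by $\pi/2$. So $\widehat{\mu_f}(2)=0$ and $c(\mu_f)=1/(2\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We recall the small-scale de-randomisation of \cite{S20}. By \cite[Theorem 17]{BB}, \cite[Lemma 4]{Bo} and \cite[Theorem 1.4]{BMW}, there is a density one set $S'\subset S$ along which $N\to\infty$ and the following hold for each fixed $\ell$ and all large $\lambda$:
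\begin{enumerate}
\item the equation \eqref{corr} has $O_\ell(N^{\ell/2-\eta_\ell})$ solutions that do not cancel in pairs, where $\eta_\ell>0$;
\item every non-zero sum of $\ell$ points of $\mathcal E_\lambda$ has length at least $\lambda^{1/2-\varepsilon/2}$.
\end{enumerate}
By (2), an exponential whose frequency is such a non-zero sum has average $O(\lambda^{-3\varepsilon/4})$ over any disc of radius larger than $\lambda^{-1/2+\varepsilon}$. Since $N=\lambda^{o(1)}$, the moments of $X_n(h_n)$ over such a disc agree with its moments over $\T^2$ up to $o(1)$. By (1) and flatness, the latter are asymptotically Gaussian.

This gives convergence of the finite-dimensional distributions of $F_x$, and bounded second moments for all its derivatives, on both $D_n$ and $4D_n$. The hypotheses above are therefore satisfied, and \eqref{law} follows.
\end{proof}

\end{document}
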